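\documentclass{amsart}
\usepackage{amssymb,tikz}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\Wb}{\overline{W}}
\newcommand{\cupt}{{\cup}}
\newcommand{\capt}{{\cap}}

\begin{document}

\title[Destabilized bridge spheres of every bridge number]{A $3$-bridge knot with destabilized bridge spheres of every possible bridge number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10, 57K30}
\keywords{knots, bridge spheres, Heegaard surfaces, stabilizations}

\begin{abstract}
For each integer $b\geq 3$, we construct infinitely many knots of bridge number $b$ that have a destabilized $n$-bridge sphere for every $n\geq b$.
Their $2$-fold branched covers have Heegaard genus $b-1$, and have strongly irreducible Heegaard surfaces of every genus at least $b-1$.
For $b=3$, the knots and the covers can be chosen hyperbolic.
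This answers a question of Jang--Kobayashi--Ozawa--Takao and a question of Moriah--Schleimer--Sedgwick.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

This paper concerns the bridge numbers of the destabilized bridge spheres of a single knot in the $3$-sphere.
A knot of bridge number $b$ has an $n$-bridge sphere for every $n\geq b$, simply by stabilization.
We ask for which $n$ it can have one that does not arise in this way.
(The terminology is recalled in Section~\ref{preliminaries}.)

For several classes of knots, this happens only for $n=b$.
That was proved by Otal \cite{Otal1,Otal2} for the trivial knot and the $2$-bridge knots, by Ozawa \cite{Ozawa} for torus knots, and by Zupan \cite{Zupan} for iterated cables of these.

Other knots behave differently.
Ozawa--Takao \cite{OT} found a $3$-bridge knot with a destabilized $4$-bridge sphere.
Jang--Kobayashi--Ozawa--Takao \cite{JKOT} found, for each $n\geq 4$, a $3$-bridge knot depending on $n$ with a destabilized $n$-bridge sphere.
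Pongtanapaisan--Rodman \cite{PR} found, for each pair $3<m<n$, links with destabilized $m$-bridge and $n$-bridge spheres.
Lee \cite{Lee} found non-minimal destabilized bridge spheres that are not strongly irreducible.
The main theorem of \cite{JKOT} provides knots with a destabilized $n$-bridge sphere for every odd $n\geq 5$.
That paper asks whether a knot of bridge number $3$ or $4$ can have destabilized bridge spheres of unbounded bridge number.

We answer this question affirmatively, and realize all possible bridge numbers in one knot.
\begin{Thm}\label{knots}
For every integer $b\geq 3$, there are infinitely many prime knots of bridge number $b$, each of which has a strongly irreducible, and hence destabilized, $n$-bridge sphere for every integer $n\geq b$.
\end{Thm}
\noindent
Both ranges are optimal: $n<b$ is impossible by definition, and $b\leq 2$ by Otal's results.

The corresponding phenomenon for $3$-manifolds was discovered by Casson--Gordon (see \cite[Appendix]{MoSc}), who constructed manifolds with strongly irreducible Heegaard surfaces of unbounded genus.
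More examples were given by Kobayashi \cite{Kobayashi}, Lustig--Moriah \cite{LM} and Moriah--Schleimer--Sedgwick \cite{MSS}.
The last authors noted that the known examples have Heegaard genus at least $3$, and asked whether there is one of Heegaard genus $2$ \cite[Section~8]{MSS}.
The $2$-fold branched covers of our knots give the answer.
\begin{Thm}\label{manifolds}
For every integer $g\geq 2$, there are infinitely many closed orientable $3$-manifolds of Heegaard genus $g$, each of which has a strongly irreducible Heegaard surface of every genus at least $g$.
\end{Thm}
\noindent
Here $g\leq 1$ is impossible by Waldhausen \cite{Waldhausen1} and Bonahon--Otal \cite{BO}.

In the lowest case, we can also control the geometry.
\begin{Thm}\label{hyperbolic}
The knots in Theorem~\ref{knots} with $b=3$, and the manifolds in Theorem~\ref{manifolds} with $g=2$, can be chosen hyperbolic.
\end{Thm}
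\noindent
We make no claim about hyperbolicity for larger $b$ and $g$.

Our strategy is that of Casson--Gordon, which also underlies \cite{JKOT}: place one curve on infinitely many surfaces, with incompressible complement in each, and twist along it.
We use it in a quantitative form that follows from a theorem of Masur--Schleimer (see Section~\ref{twisting}).
In \cite{JKOT}, the spheres come from rotating a ball about the curve, and incompressibility comes from Parris's work on pretzel knots.
Ours come from a related move, in which one tangle slides repeatedly along a string of another, and incompressibility comes from a short computation in an amalgamated free product (see Section~\ref{proof_main}).
A second twisting argument gives Theorem~\ref{hyperbolic} (see Section~\ref{proof_hyperbolic}).

\section{Bridge spheres and tangles}\label{preliminaries}

This section fixes notation and collects the elementary facts that we need.

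\subsection{Heegaard surfaces and bridge spheres}

A {\it Heegaard surface} divides a closed orientable $3$-manifold into two handlebodies.
An {\it $n$-bridge sphere} divides a knot in $S^3$ into two {\it trivial tangles} of $n$ strings, that is, two balls each containing $n$ arcs simultaneously parallel to the boundary.
The least genus and the least $n$ are the {\it Heegaard genus} of the manifold and the {\it bridge number} of the knot.
A {\it stabilization} adds a trivial handle to a Heegaard surface, or a cancelling pair of bridges to a bridge sphere.
A surface is {\it destabilized} if it is not the result of a stabilization.

A properly embedded disk in a handlebody, or in the complement of the strings of a trivial tangle, is {\it essential} if its boundary bounds no disk in the (punctured) boundary surface.
A Heegaard surface or bridge sphere is {\it strongly irreducible} if there are no disjoint essential disks on its two sides.

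We write $M(K)$ for the $2$-fold cover of $S^3$ branched along $K$.
An $n$-bridge sphere $S$ of $K$ with $n\geq 3$ lifts to a Heegaard surface of $M(K)$ of genus $n-1$, and essential disks lift to essential disks.
Hence, if the lift of $S$ is strongly irreducible, then $S$ is strongly irreducible, and therefore destabilized \cite[Sections~2 and~3]{JKOT}.

\subsection{Tangles}\label{tangles}

An {\it $(i,j)$-tangle} is a compact properly embedded $1$-manifold in $D^2\times[0,1]$ with $i$ endpoints in the bottom disk and $j$ endpoints in the top disk, up to isotopy rel boundary.
The endpoints in each disk lie in a row and are numbered from the left.
The {\it equator} $\partial D^2\times\{1/2\}$ divides the boundary sphere into the bottom and top {\it hemispheres}.

We write $TT'$ for $T'$ stacked on top of $T$, and $T\otimes T'$ for $T'$ placed to the right of $T$.
Let $I_j$ be the trivial $j$-braid and $\theta_j$ the full twist.
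Let $\sigma_1,\sigma_2,\ldots$ be the standard braid generators, and $\sigma$ the generator of the $2$-braid group.
Let $\cupt$ and $\capt$ be the $(0,2)$-tangle and the $(2,0)$-tangle formed by one unknotted arc.
Let $\eta_r$ be the $(2,2)$-tangle obtained by turning the diagram of $\sigma^r$ through a right angle.
It consists of two horizontal strings with $r$ half-twists, so that $\eta_0=\capt\cupt$ and $\eta_1=\sigma^{-1}$.

A $(j,j)$-tangle $T$ has a closure $\cl(T)\subset S^3$, formed as for braids.
For an $(i,j)$-tangle $T$, rotating the cylinder shows $\theta_iT=T\theta_j$.
Omitting subscripts, we therefore have, for a $(j,i)$-tangle $T'$ and an integer $q$,
\begin{equation}\label{cyclic}
\cl(\theta^qTT')=\cl(\theta^qT'T).
\end{equation}
If $T$ and $T'$ are trivial, then the decomposition into $\theta^qT$ and $T'$ gives an $\frac{i+j}{2}$-bridge sphere $S_q(T,T')$ of this link.
It is the union of two disks bounded by the axis $O$ of the closure, and $O$ is the equator of both tangles.
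Changing $q$ changes the gluing of the two tangles by the corresponding power of the Dehn twist along $O$.

We recognize trivial tangles by the following rules.
\begin{itemize}
\item[(T1)] A diagram without crossings or closed components represents a trivial tangle.
Gluing two trivial tangles along a disk containing no endpoints gives a trivial tangle.
\item[(T2)] Attaching or deleting a braid at endpoints that are consecutive along the boundary circle of a diagram preserves the homeomorphism type of the tangle.
These endpoints may include both bottom and top ones.
\item[(T3)] Let $N\cong D^2\times[0,1]$ be a tubular neighborhood of a string $t$ of a trivial tangle.
Replacing $t$ by any trivial $(i,j)$-tangle $X\subset N$ gives a trivial tangle.
\end{itemize}
The first two are clear.
For (T3), take disjoint disks of parallelism for the strings, and let $E$ be the one for $t$.
The frontier of a regular neighborhood of $N\cup E$ is a disk.
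It cuts the new tangle into a copy of $X$ and the trivial tangle formed by the other strings, so (T1) applies.

\subsection{Injective tangles}\label{injective}

Let $G(T)$ be the fundamental group of the complement of a tangle $T$ modulo the squares of the meridians.
The analogous group of a hemisphere with $j$ endpoints is the free product $\Gamma_j$ of $j$ copies of ${\mathbb Z}/2{\mathbb Z}$.
We call an $(i,j)$-tangle $T$ {\it injective} if the homomorphisms $\Gamma_i\to G(T)$ and $\Gamma_j\to G(T)$ given by its hemispheres are injective.
Braids are injective.
If $T$ and $T'$ are injective, then so are $T\otimes T'$ and $TT'$ (when defined), since
\[
G(T\otimes T')=G(T)*G(T'),\qquad G(TT')=G(T)*_{\Gamma_j}G(T').
\]

For a trivial tangle $T$, let $H(T)$ be the handlebody that is the $2$-fold cover of the ball branched along $T$.
Its fundamental group is the subgroup of $G(T)$ formed by products of an even number of meridians, and similarly for the hemispheres.

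An essential simple closed curve on the boundary of a handlebody is {\it disk-busting} if it meets every essential disk.
Suppose that $T$ is a trivial injective $(i,j)$-tangle with $i,j\geq 3$ odd.
The preimage of the equator is then a single essential curve, and both its sides in $\partial H(T)$ are $\pi_1$-injective in $H(T)$.
This curve is therefore disk-busting.

\section{Disk-busting curves and Dehn twists}\label{twisting}

This section gives the criterion for strong irreducibility used in the rest of the paper.

Let $\Sigma$ be a closed orientable surface of genus at least $2$.
By a {\it curve} we mean an essential simple closed curve, and we say that two curves {\it cross} if they cannot be isotoped to be disjoint.
Fix a curve $P$, and let $\tw_P$ be the Dehn twist along it.

We recall the annular distance of Masur--Minsky \cite[Section~2.4]{MM}.
The cover of $\Sigma$ corresponding to $P$ compactifies to a closed annulus.
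Consider the graph whose vertices are the arcs joining its two boundary circles, up to homotopy fixing the endpoints, and whose edges join arcs with disjoint interiors.
For curves $c,c'$ crossing $P$, let $d_P(c,c')$ be the diameter of the set of vertices that are lifts of $c$ or $c'$.
Then $d_P$ satisfies the triangle inequality, and
\begin{equation}\label{annular}
d_P(c,c')\leq 1\ \text{ if $c$ and $c'$ do not cross},\qquad d_P(c,\tw_P^\nu(c))\geq|\nu|\ \text{ for }\nu\in{\mathbb Z}.
\end{equation}
Masur--Schleimer \cite[Theorem~10.1]{MaSc} proved that if $P$ is disk-busting in a handlebody bounded by $\Sigma$, then any two essential disks $D,E$ of that handlebody satisfy
\begin{equation}\label{five}
d_P(\partial D,\partial E)\leq 5.
\end{equation}

The following is a variant of Casson--Gordon's theorem \cite[Theorem~A]{MoSc}.

\begin{Lem}\label{criterion}
Let $H^+,H^-$ be handlebodies with common boundary $\Sigma$, and let $P$ be disk-busting in both.
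Suppose that $d_P(\partial D^+,\partial D^-)\leq C$ for some essential disks $D^\pm\subset H^\pm$.
Reglue $H^-$ to $H^+$ by $\tw_P^\nu$ with $|\nu|\geq C+13$.
Then no curve crossing $P$ is disjoint from an essential disk on each side.
In particular, the resulting Heegaard surface is strongly irreducible.
\end{Lem}

\begin{proof}
Suppose that a curve crossing $P$ is disjoint from $\partial E^+$ and $\tw_P^\nu(\partial E^-)$, where $E^\pm\subset H^\pm$ are essential disks.
Then $d_P(\partial E^+,\tw_P^\nu(\partial E^-))\leq 2$ by (\ref{annular}), and $d_P(\partial E^-,\partial E^+)\leq 5+C+5$ by (\ref{five}).
Hence
\[
|\nu|\leq d_P(\partial E^-,\tw_P^\nu(\partial E^-))\leq C+12,
\]
a contradiction.
If there were disjoint essential disks on the two sides, a parallel copy of the boundary of either would be such a curve.
\end{proof}

We apply this to trivial injective tangles $T$ and $T'$ of types $(i,j)$ and $(j,i)$, with $i,j\geq 3$ odd.
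The preimage $P$ of $O$ is disk-busting in $H(T)$ and $H(T')$.
Since $P$ double covers $O$, the square of the Dehn twist along $O$ lifts to $\tw_P$.
For even $q$, the lift of $S_q(T,T')$ is thus obtained from the lift of $S_0(T,T')$ by regluing with $\tw_P^{\pm q/2}$.

\section{Proof of Theorems~\ref{knots} and~\ref{manifolds}}\label{proof_main}

We first define the knots and their bridge spheres.
We then check the hypotheses of Lemma~\ref{criterion}, and finally compute the bridge number.

\subsection{The knots}

Fix $b\geq 3$ and an odd prime $p$.
Let $q$ be a multiple of $2p$, and let $r>1$ satisfy $r\equiv 1\pmod{4p}$.
Define a $(2,4)$-tangle and its reflection in a horizontal plane by
\[
W_r=\sigma\,(I_1\otimes\cupt\otimes I_1)\,(\eta_r\otimes\eta_p),\qquad
\Wb_r=(\eta_{-r}\otimes\eta_{-p})\,(I_1\otimes\capt\otimes I_1)\,\sigma^{-1}
\]
(see Figure~\ref{fig_tangles}).
Since $r$ and $p$ are odd, $W_r$ consists of three strings, which join
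\begin{equation}\label{pairing}
\text{bottom $1$ to top $3$},\qquad\text{bottom $2$ to top $2$},\qquad\text{top $1$ to top $4$}.
\end{equation}

In each of $W_r$ and $\Wb_r$, let $t$ be the string from bottom $2$ to top $2$.
Identify a tubular neighborhood $N$ of $t$ with $D^2\times[0,1]$ by the blackboard framing.
For an $(i,j)$-tangle $X$, let $W_r[X]$ and $\Wb_r[X]$ be the results of replacing $t$ by $X\subset N$.
Sliding $X$ to either end of $N$ gives
\begin{equation}\label{slide}
\Wb_r[I_i]\,(I_1\otimes X)=\Wb_r[X]=(I_1\otimes X\otimes I_2)\,\Wb_r[I_j].
\end{equation}

Let $a\geq 2$ be the even number with $b\in\{a+1,a+2\}$.
If $b=a+2$, let $\delta=I_4$.
If $b=a+1$, let $\delta$ be the $4$-braid with two crossings in which the string from bottom $4$ passes over those from bottom $3$ and bottom $2$ and ends at top $2$.
Put
\[
\gamma=\sigma_1^p\sigma_2^p\cdots\sigma_{a-1}^p,\qquad A=\gamma\,\bigl(I_{a-2}\otimes(W_{4p+1}\,\delta)\bigr).
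\]
Thus $\gamma$ is an $a$-braid and $A$ is an $(a,a+2)$-tangle.
For $k\geq 0$, put
\[
A_k=A\otimes I_{2k},\qquad X_k=I_1\otimes A_k,\qquad Z_k=\Wb_r[I_{a+2k}].
\]
The types of $X_k$ and $Z_k$ are $(a+2k+1,a+2k+3)$ and $(a+2k+3,a+2k+1)$.
We define
\[
K=K_{b,p,q,r}=\cl(\theta^qX_0Z_0).
\]

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.9]
\begin{scope}[yshift=0.7cm]
\draw (0.8,0)--(0.8,0.4) (1.6,0)--(1.6,0.4);
\draw (0.6,0.4) rectangle (1.8,0.9);
\node at (1.2,0.65) {$\sigma$};
\draw (0.8,0.9) to[out=90,in=-90] (0,1.9);
\draw (1.6,0.9) to[out=90,in=-90] (2.4,1.9);
\draw (0.8,1.9) arc (180:360:0.4);
\draw (-0.2,1.9) rectangle (1.0,2.5);
\draw (1.4,1.9) rectangle (2.6,2.5);
\node at (0.4,2.2) {$\eta_r$};
\node at (2.0,2.2) {$\eta_p$};
\foreach \x in {0,0.8,1.6,2.4} {\draw (\x,2.5)--(\x,3.1);}
\node at (1.0,2.9) {$t$};
\node at (1.8,0.15) {$t$};
\end{scope}
\begin{scope}[xshift=5.5cm]
\draw (0,0)--(0,1.7);
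\draw[line width=2.5pt] (1.6,0)--(1.6,0.5);
\draw (0.6,0.5) rectangle (2.6,1.1);
\node at (1.6,0.8) {$A$};
\draw[line width=2.5pt] (0.8,1.1)--(0.8,1.7);
\draw (1.6,1.1)--(1.6,1.7) (2.4,1.1)--(2.4,1.7);
\draw (-0.2,1.7) rectangle (1.0,2.3);
\draw (1.4,1.7) rectangle (2.6,2.3);
\node at (0.4,2.0) {$\eta_{-r}$};
\node at (2.0,2.0) {$\eta_{-p}$};
\draw (0.8,2.3) arc (180:0:0.4);
\draw[line width=2.5pt] (0,2.3) to[out=90,in=-90] (0.8,3.4);
\draw (2.4,2.3) to[out=90,in=-90] (1.6,3.4);
\draw (0.6,3.4) rectangle (1.8,4.0);
\node at (1.2,3.7) {$\sigma^{-1}$};
\draw (0.8,4.0)--(0.8,4.5);
\draw[line width=2.5pt] (1.6,4.0)--(1.6,4.5);
\end{scope}
\end{tikzpicture}
\caption{The tangles $W_r$ (left) and $X_0Z_0$ (right).
A thick line stands for $a$ parallel strings.}
\label{fig_tangles}
\end{figure}

The link $K$ is a knot, for the following reason.
By the reflection of (\ref{pairing}), the strand of $K$ leaving top $a+1$ of $A$ runs to top $1$ of $Z_0$, goes around the closure to bottom $1$ of $Z_0$, and returns to top $a+2$ of $A$.
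The other top endpoints of $A$ are joined to its bottom endpoints in order.
So $K$ has as many components as $\cl(A(I_a\otimes\capt))$.
By (\ref{pairing}), the tangle $W_{4p+1}\delta(I_2\otimes\capt)$ has no closed component.
It pairs its endpoints as $I_2$ does if $b=a+2$, and as $\eta_0$ does if $b=a+1$.
The braid $\gamma$ pairs its endpoints as $\sigma_1\cdots\sigma_{a-1}$ does.
After these replacements, Reidemeister moves of type I remove $\sigma_1,\ldots,\sigma_{a-2}$ in turn.
What remains is $\cl(\sigma)$ or $\cl(\sigma\eta_0)$, and both are connected.

\subsection{The bridge spheres}\label{spheres}

Taking $X=A_k$ in (\ref{slide}) gives the identity on which the construction rests:
\[
Z_kX_k=\Wb_r[A_k]=X_{k+1}Z_{k+1}.
\]
Together with (\ref{cyclic}), it shows by induction that, for all $k\geq 0$,
\begin{equation}\label{same}
K=\cl(\theta^qX_kZ_k)=\cl(\theta^q\,\Wb_r[A_k]).
\end{equation}

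The tangle $W_r$ is trivial.
Indeed, (T2) allows us to delete $\sigma$, and then to untwist $\eta_r$ from the left and $\eta_p$ from the right, after which (T1) applies.
Hence $\Wb_r$, $A_k$ and $X_k$ are trivial by (T1) and (T2), and $Z_k$ and $\Wb_r[A_k]$ are trivial by (T3).

If $b=a+1$, then $X_0Z_0$ is also trivial.
To see this, delete the cabled $\sigma^{-1}$ at its top.
The cabled $\eta_{-r}$ is a horizontal braid whose $a+1$ left ends are now consecutive endpoints, so it can be deleted as well.
Up to moving endpoints along the boundary circle, the remaining diagram is
\begin{equation}\label{Y}
Y=A\,(I_a\otimes\eta_{-p})=\gamma\,\Bigl(I_{a-2}\otimes\bigl(W_{4p+1}\,(I_1\otimes\eta_{-p}\otimes I_1)\,\delta\bigr)\Bigr),
\end{equation}
where we have slid $\eta_{-p}$ under the overstrand of $\delta$.
Delete $\gamma$ and $\delta$, and set aside the $a-2$ vertical strings.
Then delete $\sigma$, and untwist $\eta_{4p+1}$ from the left and $\eta_p$ from the right.
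The two left ends of $\eta_{-p}$ now lead directly to the first two top endpoints, so it too can be untwisted.
No crossing or closed component remains.

For every $n\geq b$, we have thus obtained a pair of trivial tangles
\[
(T_n,T_n')=
\begin{cases}
(I_n,\ X_0Z_0)&\text{if }n=b=a+1,\\
(X_k,\ Z_k)&\text{if }n=a+2k+2,\ k\geq 0,\\
(I_n,\ \Wb_r[A_k])&\text{if }n=a+2k+3,\ k\geq 0.
\end{cases}
\]
By (\ref{same}), the sphere $S_n=S_q(T_n,T_n')$ is an $n$-bridge sphere of $K$.
Each of its hemispheres contains an odd number, at least $3$, of endpoints.
Let $\Sigma_n\subset M(K)$ be its lift.

\subsection{Injectivity}

The incompressibility that we need comes from the following lemma.

\begin{Lem}\label{Winjective}
The tangle $W_r[I_m]$ is injective for every $m\geq 1$.
\end{Lem}

\begin{proof}
We may ignore the cabled $\sigma$, which is a braid.
A vertical disk meeting only the arc $\cupt$ cuts the rest into a left part, the cabled $\eta_r$, and a right part $\eta_p$.
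Let $G_L$ and $G_R$ be their groups, and let $s$ be the Wirtinger generator of $\cupt$.

The left part is a horizontal braid.
So $G_L=\langle s\rangle*\Gamma$, where $\Gamma\cong\Gamma_m$ is generated by the Wirtinger generators at the top end of the cable.
Let $\tau\in\Gamma\setminus\{1\}$ be their product, a loop around the cable.
Write $r=2h+1$, so that $h\geq 1$.
Follow the Wirtinger relations through the twists from right to left.
When the cable passes under the single string, all its generators are conjugated by the current generator of that string.
When the single string passes under the cable, its generator is conjugated by the current loop around the cable.
It follows that the generators at the bottom end of the cable are simultaneous conjugates of those of $\Gamma$.
It also follows that the generator at top $1$ is conjugate, by a power of $\tau$, to
\begin{equation}\label{word}
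s'=(s\tau^\varepsilon)^h\,s\,(s\tau^\varepsilon)^{-h}
\end{equation}
for some $\varepsilon\in\{1,-1\}$.

As a reduced word in $\langle s\rangle*\Gamma$, the element $s'$ begins and ends with $s$, and contains $2h+1\geq 3$ letters $s$.
A non-empty alternating product of copies of $s'$ and non-trivial elements of $\Gamma$ is therefore reduced, and equals neither $1$ nor $s$.
Hence the group $\Gamma_{m+1}$ of the top of the left part injects into $G_L$, and its image meets $\langle s\rangle$ trivially.
The same holds for the group $\Gamma_m$ of the bottom, since no conjugate of $\Gamma$ contains $s$.
The same computation, with $m=1$ and with $p$ in place of $r$, applies to the right part.

The group of the whole tangle is $G_L*_{\langle s\rangle}G_R$.
By the normal form theorem, a subgroup of $G_L$ and a subgroup of $G_R$ that both meet $\langle s\rangle$ trivially generate their free product.
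The group of each hemisphere is the free product of the groups of its left and right parts, so it injects.
\end{proof}

By Lemma~\ref{Winjective}, its reflection and Section~\ref{injective}, the tangles $A$, $X_k$, $Z_k$, $X_0Z_0$ and $\Wb_r[A_k]=Z_kX_k$ are injective.
Hence the preimage $P$ of $O$ is disk-busting in both $H(T_n)$ and $H(T_n')$, for every $n\geq b$.

\subsection{Strong irreducibility}

One value of $q$ must serve for all $n$, so we need a uniform constant in Lemma~\ref{criterion}.

\begin{Lem}\label{uniform}
For $n\geq a+2$, the lift of $S_0(T_n,T_n')$ has essential disks $D^+\subset H(T_n)$ and $D^-\subset H(T_n')$ with $d_P(\partial D^+,\partial D^-)\leq 2$.
\end{Lem}

\begin{proof}
We have $T_n'=\Wb_r[X]$, where $X$ is $I_{a+2k}$ or $A_k$.
We regard $S_0(T_n,T_n')$ as the boundary sphere of $T_n'$.
The tube $N$ meets the bottom and top hemispheres in disks $N_0$ and $N_1$, each containing a positive even number of endpoints.

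Let $e$ be the arc that runs from bottom $1$ straight to the leftmost point of $O$, and from there straight to top $1$.
The first string of $T_n$ is vertical and lies to the left of all the others, so it is parallel to $e$.
Hence the preimage of $e$ bounds an essential disk $D^+$ of $H(T_n)$.

Take the vertical disk between $\eta_{-r}$ and $\eta_{-p}$ in $\Wb_r$, and extend it through the braid $\sigma^{-1}$.
It misses $N$ and meets the tangle once, in $\capt$.
Its boundary $u$ has at least three endpoints on each side.
Hence its preimage is an essential disk $D^-$ of $H(T_n')$.

The loop $u$ meets $O$ in two points.
Let $U$ be the side of $u$ containing the left half of $O$.
In the bottom hemisphere, $u$ is a straight arc, and the part of $U$ there is a disk that contains $N_0$ and is not separated by $e$.
In the top hemisphere, $u$ is the image of a straight arc under one half-twist, and it meets $e$ once.
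The part of $U$ there contains $N_1$, and $e$ cuts it into two disks, each adjacent to $O$.
We can therefore join $N_0$ to $N_1$ by an arc in $U\setminus e$ that meets $O$ once.
Let $c$ be the boundary of a regular neighborhood of the union of this arc with $N_0$ and $N_1$.

The loop $c$ encloses an even number of endpoints, so it lifts to a loop $\tilde c$ meeting $P$ twice.
In each hemisphere, the arc of $c$ has endpoints of the tangle on both sides.
Each of the two arcs of $\tilde c$ is therefore non-separating in its side of $P$.
So $\tilde c$ and $P$ form no bigon, and $\tilde c$ crosses $P$.
Since $\tilde c$ is disjoint from $\partial D^+$ and $\partial D^-$, the lemma follows from (\ref{annular}).
\end{proof}

By Lemmas~\ref{criterion} and~\ref{uniform}, if $|q|\geq 30$, then $\Sigma_n$ is strongly irreducible for every $n\geq a+2$.
The only other possible value is $n=b=a+1$.
For it, we apply Lemma~\ref{criterion} with any pair of essential disks; the constant $C$ then depends only on $b$, $p$ and $r$.
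Thus, once $|q|$ is sufficiently large in terms of $b$, $p$ and $r$, all the surfaces $\Sigma_n$ and $S_n$ with $n\geq b$ are strongly irreducible.

\subsection{The bridge number}\label{number}

We use Fox $p$-colorings, that is, homomorphisms from a link group to the dihedral group of order $2p$ that send meridians to reflections.
Their number for $K$ is $p\,|H_1(M(K);{\mathbb Z}/p{\mathbb Z})|$, and it is unchanged by inserting $p$ half-twists in two strands (see \cite{Przytycki}).
It is also unchanged by inserting $\theta_j^{\pm 2p}$ in $j$ strands.
Indeed, a full twist conjugates the $j$ Wirtinger generators by their product, and every element of the dihedral group has order dividing $2p$.
We write $\equiv$ for the equivalence of tangles generated by these moves.

The braid formed by $4p$ half-twists of a single string with an $m$-string cable is a product of $\theta_{m+1}^{\pm 2p}$ and $\theta_m^{\mp 2p}$.
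So, up to $\equiv$, we may replace $\eta_r$ by $\eta_1=\sigma^{-1}$ and $\eta_p$ by $\eta_0$ in $W_r[I_m]$.
The remaining crossings cancel, and we obtain
\[
W_r[I_m]\equiv I_{m+1}\otimes\cupt,\qquad \Wb_r[I_m]\equiv I_{m+1}\otimes\capt.
\]
Since $\gamma\equiv I_a$ and $2p$ divides $q$, it follows that
\[
\theta^qX_0Z_0\equiv I_{a-1}\otimes\bigl((I_2\otimes\cupt)\,\delta\,(I_2\otimes\capt)\bigr).
\]
If $b=a+2$, the right side is $I_{a+1}$ together with a split trivial circle.
If $b=a+1$, then $\delta(I_2\otimes\capt)=I_1\otimes\capt\otimes I_1$, and the right side is $I_{a+1}$.
In both cases its closure is the trivial link of $b$ components, which has $p^b$ colorings.
Therefore
\begin{equation}\label{homology}
H_1(M(K);{\mathbb Z}/p{\mathbb Z})\cong({\mathbb Z}/p{\mathbb Z})^{b-1}.
\end{equation}
In view of $\Sigma_b$ and $S_b$, the Heegaard genus of $M(K)$ is exactly $b-1$, and the bridge number of $K$ is exactly $b$.

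Since $M(K)$ has a strongly irreducible Heegaard surface of genus at least $2$, it is irreducible by Haken's lemma \cite{Haken}.
The $2$-fold branched cover of a non-trivial knot is not $S^3$ \cite{Waldhausen2}, so $K$ is prime.
Finally, $H_1(M(K);{\mathbb Z})$ is finite, as for any knot, and its order is divisible by $p$ by (\ref{homology}).
As $p$ ranges over the odd primes, we therefore obtain infinitely many manifolds and infinitely many knots.
Theorems~\ref{knots} and~\ref{manifolds} follow, the latter with $b=g+1$.

We note that $S_b$ is destabilized for every $q$, being minimal.
So the explicit choice $r=4p+1$, $q=10p$ already gives a knot of bridge number $b$ with a destabilized $n$-bridge sphere for every $n\geq b$.

\section{Proof of Theorem~\ref{hyperbolic}}\label{proof_hyperbolic}

Let $b=3$, so that $a=2$, and fix $p$.
We show that, for suitable $r$ and $q$, no curve on the genus $2$ surface $\Sigma_3$ is disjoint from an essential disk on each side.

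In Section~\ref{spheres}, we found a homeomorphism from $X_0Z_0$ to the $(2,4)$-tangle $Y$ of (\ref{Y}), which does not depend on $r$.
Let $O_r$ be the image of the equator under this homeomorphism.
On the boundary sphere of $Y$, let $\ell$, $c_1$ and $c_0$ be the round loops enclosing the first three top endpoints, the first two top endpoints and the two bottom endpoints, respectively.
Let $P_r$ and $\Lambda$ be the preimages of $O_r$ and $\ell$ in $\partial H(Y)$, and let $\tilde c_i$ be a component of the preimage of $c_i$.

Before the cabled $\eta_{-r}$ is deleted, $\ell$ is the loop enclosing its three left ends, and $c_1$ encloses the two of these that belong to the cable.
So $\ell$ meets $O_r$ twice, and $\ell\cup O_r$ cuts the sphere into four disks.
Two of them contain one endpoint each.
The other two contain two endpoints each, enclosed by $c_0$ and $c_1$.
The complementary regions of $\Lambda\cup P_r$ are thus two quadrilaterals and two annuli.
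Hence $P_r$ crosses $\Lambda$, and a curve crossing neither is isotopic to $\tilde c_0$ or $\tilde c_1$.

Increasing $r$ by $4p$ adds $2p$ full twists to the deleted braid.
This changes the homeomorphism on the boundary by $(\tw_\ell\tw_{c_1}^{-1})^{\pm 2p}$, with a sign independent of $r$.
Since $c_1$ misses $O_r$, we have
\begin{equation}\label{Pr}
P_{r+4p}=\tw_\Lambda^{\pm p}(P_r).
\end{equation}

\begin{Lem}\label{three}
The curves $\Lambda$, $\tilde c_0$ and $\tilde c_1$ are disk-busting in $H(Y)$.
\end{Lem}

\begin{proof}
An essential disk cuts the genus $2$ handlebody $H(Y)$ into one or two solid tori.
A curve missing it therefore represents a power of a primitive element of the free group $\pi_1(H(Y))$.
We show that none of the three curves does.

The tangle $\eta_{-p}$ is injective by the computation in Lemma~\ref{Winjective}, so $Y$ is injective.
Hence $\Lambda$, which lies over the top hemisphere of $Y$, is non-trivial in $\pi_1(H(Y))$.
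It is null-homologous because it separates $\partial H(Y)$.
So it is not a power of a primitive element.

For the other curves, we use the second expression in (\ref{Y}).
Let $v,x,y,w$ be the Wirtinger generators at the four top endpoints of $W_{4p+1}$, and let $s$ be that of $\cupt$.
Then $G(W_{4p+1})=\langle s\rangle*\langle x\rangle*\langle y\rangle$.
Formula (\ref{word}) with $m=1$ gives
\[
v=(sx)^is,\quad w=(sy)^js,\qquad i\in\{4p,\,-4p-2\},\quad j\in\{p-1,\,-p-1\}.
\]
The group of the copy of $\eta_{-p}$ attached to $x$ and $y$ is $\langle x\rangle*\langle x'\rangle$, where $x'$ is the generator at its upper left end, and $xy=(xx')^{\pm p}$.
Thus $G(Y)=\langle s\rangle*\langle x\rangle*\langle x'\rangle$.
The group $\pi_1(H(Y))$ is freely generated by $\alpha=sx$ and $\omega=(xx')^{\pm1}$, where the sign is chosen so that $sy=\alpha\omega^p$.

Since the fourth string of $\delta$ is the overstrand, $c_1$ represents $vw=(sx)^i(sy)^{-j}$.
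The loop $c_0$ represents $vxyw=(sx)^{i+1}(sy)^{-j-1}$.
Both have the form $\alpha^\lambda(\alpha\omega^p)^\mu$ with $|\lambda|,|\mu|\geq 2$.
After inversion and conjugation, we may assume $\mu\geq 2$.
The element then has the cyclically reduced form
\[
\alpha^{\lambda+1}\omega^p(\alpha\omega^p)^{\mu-1},\qquad \lambda+1\notin\{0,1\}.
\]
By Cohen--Metzler--Zimmermann \cite{CMZ}, in a primitive cyclically reduced cyclic word involving both generators, one generator occurs only with exponent $1$ or only with exponent $-1$.
The same is then true of its powers.
In our word, $\omega$ has exponent $p\geq 3$, and $\alpha$ has two different exponents.
So it is not a power of a primitive element.
\end{proof}

By Lemma~\ref{three}, the bound (\ref{five}) holds for $d_\Lambda$.
By (\ref{annular}) and (\ref{Pr}), we can therefore fix $r$ so large that $d_\Lambda(P_r,\partial D)\geq 3$ for every essential disk $D$ of $H(Y)$.
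Then every curve $c$ that does not cross $P_r$ is disk-busting in $H(Y)$.
Indeed, if $c$ crosses $\Lambda$, then an essential disk $D$ missing $c$ would give $d_\Lambda(P_r,\partial D)\leq 2$.
Otherwise $c$ is isotopic to $\tilde c_0$ or $\tilde c_1$, and Lemma~\ref{three} applies.

Now take $|q|$ as large as in Section~\ref{proof_main}.
By Lemma~\ref{criterion}, no curve on $\Sigma_3$ that crosses $P$ is disjoint from an essential disk on each side.
We have just seen that no other curve is either.
In other words, $\Sigma_3$ has Hempel distance at least $3$.
A manifold with such a Heegaard surface is irreducible, atoroidal and not Seifert fibered \cite{Hempel}.
So $M(K)$ is hyperbolic by Perelman's geometrization theorem.

The knot $K$ is not a torus knot, since $M(K)$ is not Seifert fibered.
It is not a satellite knot, since it is prime and a prime satellite knot has bridge number at least $4$ \cite{Schubert}.
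So $K$ is hyperbolic by Thurston's theorem.
Letting $p$ vary as in Section~\ref{number} gives infinitely many such knots and manifolds, and Theorem~\ref{hyperbolic} follows.

\end{document}
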